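\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,esint}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[pro]{Definition}
\newtheorem{exa}[pro]{Example}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\VMO}{\mathrm{VMO}}
\newcommand{\Bb}{\overline{B}}

\title[Sharp $W^{1,p}$ estimates on subanalytic domains]{Sharp $W^{1,p}$ a priori estimates for linear elliptic PDEs on arbitrary bounded subanalytic domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Elliptic PDE, subanalytic domain, Meyers estimate, mixed boundary conditions, horn, Lipschitz stratification}
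\subjclass[2020]{35B45, 35J25, 32B20, 14P10}

\begin{document}

\begin{abstract}
We show that, on every bounded subanalytic open set $\Om\subset\R^n$, the solutions of $\dv(A\nabla u)=f\in L^2(\Om)$ satisfy a $W^{1,p}$ estimate for some $p>2$. Nothing is assumed on the singularities, $A$ is only bounded, measurable and elliptic, and the boundary conditions may be of Dirichlet, Neumann or mixed type. For the Dirichlet problem with VMO coefficients, we find the optimal bound on $p$ in terms of an exponent measuring the inward horns of $\Om$. We also prove that the operator is then an isomorphism $W^{1,p}_0(\Om)\to W^{-1,p}(\Om)$ for all $p\in(\frac32,3)$ if no blow-up of $\R^n\setminus\Om$ is a plane of codimension $2$. If there is such a blow-up, the Laplacian is an isomorphism for no $p\ne2$.
\end{abstract}
\maketitle

\section{Introduction}

How integrable the gradient of a solution of an elliptic equation is depends on the shape of the boundary. We study this question on a bounded subanalytic open set $\Om\subset\R^n$, $n\ge2$, for the equation
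\begin{equation}\label{eq_L}
Lu:=\dv(A(x)\nabla u)=f+\dv F,
\end{equation}
where $A$ is a real bounded measurable matrix, not necessarily symmetric, such that for some $\lambda_0>0$
\begin{equation}\label{eq_ell}
A(x)\xi\cdot\xi\ge\lambda_0|\xi|^2,\qquad \xi\in\R^n,\ x\in\Om.
\end{equation}

G.~Valette \cite{V1} proved that, for some $p>2$,
\begin{equation}\label{eq_goal}
\|u\|_{W^{1,p}(\Om)}\le C\|Lu\|_{L^2(\Om)},\qquad u\in W^{1,2}_0(\Om),
\end{equation}
under two assumptions. The matrix $A$ is in $W^{1,\infty}(\Om)$, and at every boundary point the tangent cone of the complement or of the boundary is uniformly large in measure. The second assumption rules out the simplest inward horns. The exponent $p$ is not explicit in \cite{V1}, and Neumann conditions are left aside.

Outside the subanalytic setting, Meyers' estimate \cite{Me} is known up to the boundary under the capacity density condition (Kilpel\"ainen and Koskela \cite{KK}; see \cite{BB} for recent refinements, and \cite{BMP} for weighted estimates when the boundary is Ahlfors regular). For mixed problems, the results of \cite{Gr,HJKR} require Lipschitz charts along the Neumann part. On Lipschitz domains, Jerison and Kenig \cite{JK} showed that $\Delta:W^{1,p}_0\to W^{-1,p}$ is an isomorphism for $p$ in a neighborhood of $[\frac32,3]$. A subanalytic domain need not satisfy any of these hypotheses.

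We prove three results. The first one removes both assumptions of \cite{V1} and allows Neumann and mixed conditions (Theorem \ref{main1}). The second one attaches to $\Om$ a \emph{horn exponent} $\beta\ge1$ and gives (\ref{eq_goal}), for a class of coefficients containing $W^{1,\infty}(\Om)$, whenever
\begin{equation}\label{eq_pbeta}
2<p<p_\beta:=2+\frac{4}{\max(4\beta,\,2\beta+n-4)}.
\end{equation}
For $n\ge3$ and rational $\beta>1$, the number $p_\beta$ cannot be increased (Theorem \ref{main2}). The third one determines the subanalytic domains on which Meyers' theorem holds in its strong form, with the same exponent for the data and the solution. On those domains we get the whole interval $(\frac32,3)$ (Theorem \ref{main3}). We do not decide the endpoint $p=p_\beta$, and we do not compute optimal exponents under Neumann conditions.

From \cite{V1} we take the plan of combining a decay of the energy near the strata with \L ojasiewicz's inequality and the interior Meyers estimate. What makes assumptions unnecessary is that strata of codimension at least $3$ are small enough to be handled without any boundary condition, while the geometry across the other strata is at most two-dimensional. Codimension $2$ is critical here, as it is for Hardy's inequality \cite{KZ}. We also use Widman's hole filling \cite{Wi}, comparison arguments in the spirit of \cite{CP,KM}, and the Lipschitz stratifications of Mostowski and Parusi\'nski \cite{Mo,Pa}.

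\section{Some notations and conventions}

The set $\Om$ is always a nonempty bounded subanalytic open subset of $\R^n$, possibly disconnected, and $A$ always satisfies (\ref{eq_ell}).
\begin{itemize}
\item $K:=\R^n\setminus\Om$ and $X:=\overline\Om\setminus\Om$. As in \cite{V1}, $\pa\Om$ is the set of points at which $X$ is a smooth hypersurface.
\item $B(x,r)$ and $\Bb(x,r)$, open and closed balls; $2B$, the ball concentric with $B$ of twice the radius.
\item $|E|$, Lebesgue measure; $\fint$, mean value; $\|\cdot\|_p$, the $L^p$ norm.
\item $d(x,E)$, euclidean distance, and $d_E(x):=\min(1,d(x,E))$, with $d_\emptyset\equiv1$. A set of negative dimension is empty.
\item $W^{1,p}_0(\Om)$, closure of $C_0^\infty(\Om)$ in $W^{1,p}(\Om)$. Its elements, as well as $f$ and $F$, are extended by $0$. The dual of $W_0^{1,p'}(\Om)$ is $W^{-1,p}(\Om)=\{\dv F:F\in L^p(\Om)^n\}$.
\item $A\in\VMO(\Om)$ means that $\fint_B|A-\fint_BA|$ tends to $0$ with the radius of the ball $B\subset\Om$, uniformly in $B$.
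\item $M$, Hardy--Littlewood maximal operator.
\item Closed sets $E_j$ converge to $E$ if $d(\cdot,E_j)\to d(\cdot,E)$ locally uniformly.
\item $a\lesssim b$ means $a\le Cb$, where $C$ may depend on $\Om$, on $A$, on the boundary conditions and on the exponents, but not on the functions, points and radii involved. We write $a\approx b$ if $a\lesssim b\lesssim a$.
\end{itemize}

\section{The main results}

\subsection{Subanalytic sets.}\label{sect_sub}
By \emph{definable} we mean globally subanalytic. Bounded subanalytic sets are definable. We use freely the basic properties of these sets \cite{vdD,V3}, in particular $C^1$ cell decompositions and the uniform bound on the number of connected components in a definable family.

\begin{dfn}\label{dfn_horn}
Let $x_j\in K$ and $r_j\to0^+$. If the sets $K_j:=(K-x_j)/r_j$ converge, which is always the case for a subsequence, their limit $K_\infty$ is the {\bf blow-up} of $K$ along $(x_j,r_j)$. It is {\bf critical} if it is a vector subspace of dimension $n-2$.

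A number $\beta\ge1$ is a {\bf horn exponent} of $\Om$ if there is a compact definable set $Z\subset X$, with $\dim Z\le n-3$, such that no blow-up with $r_j=o(d_Z(x_j)^\beta)$ is critical.
\end{dfn}

The model is the complement of the horn $\{x_1^2+x_2^2\le x_3^{2\beta},\,x_3\ge0\}$ in a ball of $\R^3$, with $Z=\{0\}$.

Let $\Om^*$ be the union of $\Om$ and of the points at which $K$ has local dimension at most $n-2$. It is a bounded definable open set, and its complement has local dimension at least $n-1$ at each of its points. The set $\Om^*\setminus\Om$ has dimension at most $n-2$, hence zero capacity. Thus $W^{1,2}_0(\Om^*)=W^{1,2}_0(\Om)$ \cite[Chapter 2]{HKM}, and the two Dirichlet problems are the same. Note that $\VMO(\Om^*)$ contains $C^0(\overline\Om)$ and $W^{1,\infty}(\Om)=W^{1,\infty}(\Om^*)$.

\subsection{PDEs on subanalytic domains.}
Fix a definable open subset $D$ of $\pa\Om$, possibly empty. Near a point of $\pa\Om$, the set $\Om$ occupies one or both sides of a hypersurface. Let $V$ be the space of those $u\in W^{1,2}(\Om)$ whose traces from these sides vanish almost everywhere on $D$. A {\bf solution} of (\ref{eq_L}), with Dirichlet condition on $D$ and Neumann condition elsewhere, is a function $u\in V$ such that
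\begin{equation}\label{eq_weak}
\int_\Om A\nabla u\cdot\nabla\varphi=\int_\Om (F\cdot\nabla\varphi-f\varphi),\qquad\varphi\in V.
\end{equation}
We need two results of \cite{V2}. If $D=\pa\Om$ then $V=W_0^{1,2}(\Om)$. Moreover, there is $s>2$ such that
\begin{equation}\label{eq_sob}
\|u\|_s\lesssim\|u\|_{W^{1,2}(\Om)},\qquad u\in W^{1,2}(\Om).
\end{equation}

\subsection{A priori estimates of the solutions.}

\begin{thm}\label{main1}
Let $\Om$ be any bounded subanalytic open set, and let $A$ be bounded, measurable and elliptic. For every $q>2$ there are $p>2$ and $C$ such that all the solutions of (\ref{eq_weak}) satisfy
$$\|u\|_{W^{1,p}(\Om)}\le C\big(\|f\|_2+\|F\|_q+\|u\|_2\big).$$
\end{thm}

Taking $\varphi=u$ shows that $\|u\|_2$ can be omitted whenever Poincar\'e's inequality holds on $V$. In particular, (\ref{eq_goal}) always holds for some $p>2$.

\begin{thm}\label{main2}
Let $p_\beta$ be as in (\ref{eq_pbeta}).
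\begin{enumerate}[(1)]
\item For every bounded subanalytic open set $\Om$, the set $\Om^*$ has a horn exponent.
\item If $\beta$ is such an exponent and $A\in\VMO(\Om^*)$, then (\ref{eq_goal}) holds for all $p\in(2,p_\beta)$.
\item For each $n\ge3$ and each rational $\beta>1$, there is a bounded semialgebraic domain $\Om=\Om^*\subset\R^n$ with horn exponent $\beta$ on which (\ref{eq_goal}) fails for $L=\Delta$ and all $p>p_\beta$.
\end{enumerate}
\end{thm}

For $n\le6$, we simply have $p_\beta=2+1/\beta$.

\begin{thm}\label{main3}
For a bounded subanalytic open set $\Om$, the following are equivalent.
\begin{enumerate}[(i)]
\item No blow-up of $\R^n\setminus\Om$ is critical.
\item For every $A\in\VMO(\Om)$ and every $p\in(\frac32,3)$, the map $L:W^{1,p}_0(\Om)\to W^{-1,p}(\Om)$ is an isomorphism.
\item For every bounded measurable $A$, this map is an isomorphism for all $p$ close to $2$.
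\item $\Delta:W^{1,p}_0(\Om)\to W^{-1,p}(\Om)$ is an isomorphism for some $p\in(1,\infty)\setminus\{2\}$.
\end{enumerate}
\end{thm}

\begin{exa}
Let $P$ be a nonzero polynomial, $\Om=B(0,1)\setminus\{P=0\}$, $D=\pa\Om\cap B(0,1)$, and $g\in W^{1,q}(\Om)$ with $q>2$. If $u$ minimizes $\|\nabla u\|_2$ on $g+V$, then $u-g$ solves (\ref{eq_weak}) with $A=\mathrm{Id}$, $f=0$, $F=-\nabla g$. So $u\in W^{1,p}(\Om)$ for some $p>2$, whatever $P$ is.

This problem is studied in \cite{V1}, where $B(0,1)\cap\{P>0\}$, with $P=y^2+x^4-z^4x^2$, is given as a domain that the method does not cover. This domain has horn exponent $2$, with $Z=\{0\}$. Indeed, the horizontal section of $\{P\le0\}$ through one of its points $(x,y,z)$ is connected, of diameter at least $2z^2$, and the curve $s\mapsto(s^2x,s^4y,sz)$ stays in $\{P\le0\}$. A blow-up centered at such points, with radii $o(z^2)$, thus contains a horizontal unit vector and a non-horizontal line. Hence (\ref{eq_goal}) holds on this domain for $\Delta$ and $2<p<\frac52$.
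\end{exa}

\begin{exa}\label{exa_horn}
Let $\Om_n:=\{(x',x_n)\in B(0,1):x_n>0,\ |x'|>x_n^2\}$, $n\ge3$. Each blow-up of its complement has interior points or is a line. A line is obtained with centers $(0,s)$ and radii $s^{3/2}$, so that the capacity density condition fails.

The domain $\Om_3$ satisfies the assumption of \cite{V1}, since all the tangent cones of its complement contain a half-space. Yet $\Delta$ is an isomorphism on it for no $p\ne2$. On $\Om_4$, it is an isomorphism for $\frac32<p<3$. We show in section \ref{sect_sharp} that it is not one for $p=3$. The interval in (ii) therefore cannot be enlarged, not even by its endpoints.
\end{exa}

\section{A few tools from subanalytic geometry}

\subsection{\L ojasiewicz's inequality and volumes of tubes.}
We use \L ojasiewicz's inequality \cite{V3} as follows. If $Z\subset Y$ are compact definable sets and $\omega:Y\setminus Z\to(0,1]$ is continuous and definable, then for some $N\ge1$
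\begin{equation}\label{eq_loj}
d_Z^N\lesssim\omega\quad\text{on }Y\setminus Z.
\end{equation}
If $E$ ranges over a definable family of subsets of $\R^k$ of dimension at most $k-m$, the covering estimate of \cite[Corollary 5.7]{YC} gives, uniformly in $E,x,r,R$,
\begin{equation}\label{eq_tube}
|\{y\in B(x,R):d(y,E)\le r\}|\lesssim r^mR^{k-m}.
\end{equation}

\begin{lem}\label{lem_dense}
Let $E_j$ be members of a definable family of subsets of $\R^k$, and let $B$ be a ball. If $\ep_j:=\sup_Bd(\cdot,E_j)\to0$, then $|B\setminus E_j|\to0$.
\end{lem}
\begin{proof}
The points of $B\setminus E_j$ lie within $\ep_j$ of the topological boundary of $E_j$, which has dimension less than $k$. Apply (\ref{eq_tube}).
\end{proof}

\subsection{Two key propositions.}
The proofs of these propositions are deferred to section \ref{sect_pf_key}. The first one describes $\Om$ along a generic part of a set of codimension $1$ or $2$.

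\begin{pro}\label{pro_sectors}
Let $k\in\{n-2,n-1\}$ and let $Y\subset X$ be compact and definable, with $\dim Y\le k$. Then $Y$ is the union of a compact definable set $Y'$, with $\dim Y'<k$, and of finitely many sets $S$ satisfying $\overline S\setminus S\subset Y'$ and having the following form.

Up to a permutation of the coordinates, $S$ is the graph of a $C^1$ map $\zeta:U\to\R^{n-k}$ with bounded derivative, where $U\subset\R^k$ is bounded, open and definable. There is a continuous definable $\omega:U\to(0,1]$ such that
$$\Om\cap\{(y,\zeta(y)+z):y\in U,\ |z|<\omega(y)\}$$
is a finite disjoint union of open sets, called {\bf sectors}. With $(y,t)$ ranging over $W:=\{y\in U,\ 0<t<\omega(y)\}$, each sector is of one of these types:
\begin{enumerate}[(a)]
\item $k=n-1$, and it is $\{z=t\}$ or $\{z=-t\}$. Its {\bf side} is $S$.
\item $k=n-2$, and it is $\{z=te^{i\phi}:\phi_-(y,t)<\phi<\phi_+(y,t)\}$. Here $\phi_\pm$ are $C^1$, $0<\phi_+-\phi_-\le2\pi$, $t|\nabla\phi_\pm|$ is bounded, and $g:=t(\phi_+-\phi_-)$ is nondecreasing in $t$. Its {\bf sides} $\{\phi=\phi_\pm\}$ lie in $X$.
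\item $k=n-2$, and it is the whole punctured tube $\{|z|=t\}$. It has no side.
\end{enumerate}
Every side is included in $D$ or disjoint from $D$.
\end{pro}

The second one says that $K$ is thick below the scale $d_Z^\beta$.

\begin{pro}\label{pro_thick}
Let $\beta$ be a horn exponent of $\Om$. There are $c>0$ and compact definable sets $Z\subset Y\subset X$, with $\dim Z\le n-3$ and $\dim Y\le n-2$, such that:
\begin{enumerate}[(a)]
\item Every blow-up with $r_j=o(d_Y(x_j))$ contains a hyperplane through $0$.
\item If $x\in K$ and $0<r\le c\max(d_Y(x),d_Z(x)^\beta)$, the orthogonal projection of $K\cap\Bb(x,r)$ onto some hyperplane has measure at least $cr^{n-1}$.
\item Every blow-up $K_\infty$ with $r_j=o(d_Z(x_j)^\beta)$ satisfies $K_\infty+T=K_\infty$ for some vector subspace $T$ of dimension $n-2$. Moreover, for every invertible linear map $P$, the set $E:=\{d(Pz,PT):z\in K_\infty\}$ satisfies
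$$\int_{(0,\infty)\setminus E}\frac{dt}{t}\le\frac1c\log\big(2\,|P|\,|P^{-1}|\big).$$
\end{enumerate}
\end{pro}

\section{Proof of the main results}

\subsection{Decay of the energy in a sector.}
In this subsection, $u$ solves (\ref{eq_weak}) and
\begin{equation}\label{eq_bounded}
|u|\le1,\qquad|f|\le1,\qquad|F|\le1.
\end{equation}
Taking $\varphi=u$ gives $\|\nabla u\|_2\lesssim1$.

\begin{lem}\label{lem_hole}
For each sector $\Sigma$ there is $\alpha>0$ with the following property. Let $\chi:U\to[0,1]$ be Lipschitz and compactly supported, let $\Lambda:=1+\|\nabla\chi\|_\infty$, and assume $\omega>r_0$ on the support of $\chi$. Then
$$e(r):=\int_{\Sigma\cap\{t<r\}}\chi(y)^2|\nabla u|^2\lesssim\Lambda^2(r/r_0)^\alpha,\qquad0<r\le r_0.$$
\end{lem}

\begin{proof}
In type (b), write $\phi=\phi_-+s(\phi_+-\phi_-)$, $s\in(0,1)$. Do the same in type (c), with $\phi_-=0$ and $\phi_+=2\pi$. As $D\zeta$ and $t\nabla\phi_\pm$ are bounded, the euclidean metric and volume are comparable to
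\begin{equation}\label{eq_metric}
|dy|^2+dt^2+g^2ds^2\qquad\text{and}\qquad g\,dy\,dt\,ds.
\end{equation}
Set $\bar u(y,t):=\int_0^1u\,ds$. In type (a) there is no variable $s$, and we set $g:=1$ and $\bar u:=u$.

Fix $r\le r_0/2$ and let $b:=e(2r)-e(r)$. On $\Sigma\cap\{t<2r\}$, above the support of $\chi$, define
$$w:=0\ \text{ if a side of $\Sigma$ lies in $D$},\qquad w:=\bar u(y,r+|t-r|)\ \text{ otherwise.}$$
We claim that, integrals being taken on $\Sigma$,
\begin{equation}\label{eq_w}
\int_{t<2r}\chi^2|\nabla w|^2\lesssim b,\qquad\int_{r<t<2r}\chi^2|u-w|^2\lesssim r^2e(2r).
\end{equation}
The first bound follows from (\ref{eq_metric}), since $|\nabla_{y,t}\bar u|^2\le\int_0^1|\nabla_{y,t}u|^2ds$ and $g(y,t)\le g(y,2r-t)$ for $t<r$. In types (b) and (c), for $r<t<2r$, the function $s\mapsto u-w$ has mean zero or vanishes at an endpoint. The second bound is then Poincar\'e's inequality in $s$, together with $|\pa_su|\lesssim g|\nabla u|\lesssim r|\nabla u|$. In type (a), either $u=w$ for $t>r$, or $w=0$ and $u$ vanishes at $t=0$, and we use Poincar\'e's inequality on $(0,2r)$.

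Let $\psi(t):=\min(1,(2-t/r)_+)$, and let $\varphi:=\chi^2\psi\,(u-w)$ on $\Sigma$ and $\varphi:=0$ on $\Om\setminus\Sigma$. The closure of its support lies in the union of $\Sigma$, $S$, and the sides. As $S$ and the sides do not meet $\Om$, we have $\varphi\in W^{1,2}(\Om)$. If a side lies in $D$ then $|\varphi|\le|u|$. Otherwise this closure meets $D$ in dimension at most $n-2$. In both cases $\varphi\in V$.

We have $\nabla\varphi=\chi^2\psi\nabla u+\chi H$, where
$$H:=-\chi\psi\nabla w+(u-w)(\chi\nabla\psi+2\psi\nabla\chi).$$
Since $|u-w|\le2$ and $|\Sigma\cap\{t<2r\}|\lesssim r$, (\ref{eq_w}) gives $\|H\|_2\lesssim\sqrt{e(2r)}+\Lambda\sqrt r$. As $\nabla\psi$ is supported in $\{r\le t\le2r\}$, it also gives
$$\int\chi|\nabla u||H|\lesssim\sqrt{e(2r)}\,\big(\sqrt b+\Lambda\sqrt r\big).$$
Hence (\ref{eq_ell}), (\ref{eq_weak}) and (\ref{eq_bounded}) imply
$$e(r)\le C\sqrt{e(2r)}\,\big(\sqrt b+\Lambda\sqrt r\big)+C\Lambda r\le\tfrac12e(2r)+C'b+C'\Lambda^2r.$$
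Adding $C'e(r)$ to both sides, we get $e(r)\le\frac{C'+1/2}{C'+1}e(2r)+\Lambda^2r$. The lemma follows by iteration, since $e(r_0)\lesssim1$ and $r_0\le1$.
\end{proof}

\subsection{Proof of Theorem \ref{main1}.}

\begin{step}
We show that for every compact definable $Y\subset X$ there is $a>0$ such that, under (\ref{eq_bounded}),
\begin{equation}\label{eq_energy}
\int_{\Om\cap\{d(\cdot,Y)<r\}}|\nabla u|^2\lesssim r^a,\qquad r>0.
\end{equation}
\end{step}
Only small $r$ matter. If $\dim Y\le n-3$, take $\varphi=\eta^2u$ in (\ref{eq_weak}), with $\eta:=\min(1,(2-d(\cdot,Y)/r)_+)$. By (\ref{eq_tube}),
$$\int_\Om\eta^2|\nabla u|^2\lesssim r^{-2}|\{d(\cdot,Y)\le2r\}|\lesssim r.$$

For $k=\dim Y\in\{n-2,n-1\}$ we argue by induction. Apply Proposition \ref{pro_sectors}, let $a'$ be the exponent obtained for $Y'$, and set $\rho:=r^\ep$, with $\ep>0$ small. The points within $2\rho$ of $Y'$ contribute $O(\rho^{a'})$.

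Any other $x\in\Om$ with $d(x,Y)<r$ is within $r$ of a point $(y_0,\zeta(y_0))$ of some $S$, whose distance to $Y'$ is at least $\rho$. Since $D\zeta$ is bounded and $\overline S\setminus S\subset Y'$, we have $B(y_0,3c\rho)\subset U$ for a fixed $c>0$. So $x$ belongs to a sector, and its coordinates satisfy $t\lesssim r$ and $d(y,\R^k\setminus U)\ge2c\rho$. Take $\chi$ equal to $1$ at such points $y$ and to $0$ where $d(y,\R^k\setminus U)\le c\rho$, with $\Lambda\lesssim1/\rho$ (if $k=0$, take $\chi=1$). By (\ref{eq_loj}), Lemma \ref{lem_hole} applies with $r_0\approx\rho^N$. The integral in (\ref{eq_energy}) is thus
$$\lesssim\rho^{a'}+\rho^{-2}(r/\rho^N)^\alpha,$$
and both terms are positive powers of $r$ if $\ep$ is small.

\begin{step}
We show that, under (\ref{eq_bounded}), $\|\nabla u\|_{p_0}\lesssim1$ for some $p_0>2$.
\end{step}
For $p>2$ close to $2$ and $2B\subset\Om$, Meyers' interior estimate \cite{Me} reads
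$$\fint_B|\nabla u|^p\lesssim\Big(\fint_{2B}|\nabla u|^2\Big)^{p/2}+1.$$
Take a Whitney covering of $\Om$ by balls $B$ such that the balls $2B\subset\Om$ have bounded overlap. Grouping the balls of radius $\approx2^{-i}$ and using (\ref{eq_energy}) with $Y=X$, we get
$$\int_\Om|\nabla u|^p\lesssim1+\sum_{i\ge0}2^{in(p/2-1)}\,2^{-iap/2}.$$
This is finite for $p$ close to $2$.

\begin{step}
We remove assumption (\ref{eq_bounded}).
\end{step}
Let $\mathcal R(f,F)\in V$ be the solution, given by the Lax--Milgram theorem, of (\ref{eq_weak}) with $\int u\varphi$ added to the left-hand side. By (\ref{eq_sob}), $\mathcal R$ is bounded from $L^{s'}\times L^2$ to $W^{1,2}(\Om)$, where $s'<2$ is the conjugate of $s$.

Let $|f|,|F|\le1$, $u:=\mathcal R(f,F)$, and $\mu(k):=|\{|u|>k\}|$ for $k\ge0$. Testing with $\varphi=\operatorname{sign}(u)(|u|-k)_+$ gives $\|\varphi\|_{W^{1,2}}\lesssim\mu(k)^{1/2}$. By (\ref{eq_sob}), $\mu(l)\lesssim(l-k)^{-s}\mu(k)^{s/2}$ for $l>k$. As $s/2>1$, Stampacchia's lemma \cite[Lemme 4.1]{St} yields $\|u\|_\infty\lesssim1$. Since $u$ solves (\ref{eq_weak}) with data $(f+u,F)$, Step 2 shows that $\mathcal R$ is bounded from $L^\infty\times L^\infty$ to $W^{1,p_0}(\Om)$.

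By the Riesz--Thorin theorem, applied separately in $f$ and in $F$, the map $\mathcal R$ is bounded from $L^2\times L^q$ to $W^{1,p}(\Om)$ for some $p>2$. Every solution of (\ref{eq_weak}) satisfies $u=\mathcal R(f-u,F)$, and the theorem follows.\qed

\subsection{Pointwise estimates.}
In this subsection and the next one, $\beta$ is a horn exponent of $\Om$, the sets $Y$ and $Z$ are those of Proposition \ref{pro_thick}, and $A\in\VMO(\Om)$. We fix $u\in W^{1,2}_0(\Om)$ with $Lu=\dv F$, $F\in L^2(\Om)^n$, and we set $G:=(M|F|^2)^{1/2}$.

A {\bf null solution} in a ball $B\subset\R^n$ is a function $h\in W^{1,2}_0(\Om)$ such that $Lh=0$ in $B\cap\Om$. Then $|h|$ is a subsolution in $B$, with $A$ extended by the identity. Hence \cite[Theorem 8.17]{GT}
\begin{equation}\label{eq_moser}
\sup_{\frac34B}|h|\lesssim\Big(\fint_Bh^2\Big)^{1/2}.
\end{equation}

\begin{lem}\label{lem_comp}
For every Lebesgue point $x\in\Om$ of $u$ and every $R>0$, there is a null solution $h$ in $B(x,R)$ such that
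$$|u(x)-h(x)|+\Big(\fint_{B(x,R)}|u-h|^2\Big)^{1/2}\lesssim R\,G(x).$$
In particular, $|u|\lesssim G$ almost everywhere.
\end{lem}
\begin{proof}
Let $B_i:=B(x,2^{-i}R)$ and let $v_i\in W^{1,2}_0(B_i\cap\Om)$ solve $Lv_i=\dv F$. The energy estimate and Poincar\'e's inequality in $B_i$ give $(\fint_{B_i}v_i^2)^{1/2}\lesssim2^{-i}RG(x)$. The function $v_i-v_{i+1}$ is a null solution in $B_{i+1}$, so that $|v_i-v_{i+1}|\lesssim2^{-i}RG(x)$ on $B_{i+2}$, by (\ref{eq_moser}). Summing, we get $\fint_{B_{i+1}}|v_0|\lesssim RG(x)$ for all $i$. Set $h:=u-v_0$, which is continuous at $x$, and let $i\to\infty$. If $R=2\operatorname{diam}\Om$ then $h=0$, whence the last assertion.
\end{proof}

Let $\sigma:\R^n\to[0,1]$ be Lipschitz and positive on $\Om$, and let $\lambda\ge0$. We call $(\sigma,\lambda)$ a {\bf decay pair} if there is $C_0$ such that for each $\theta\in(0,\frac1{16})$ there is $c_\theta>0$ for which
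\begin{equation}\label{eq_decay}
|h(x)|\le C_0\,\theta^\lambda\Big(\fint_{B(x,R)}h^2\Big)^{1/2}
\end{equation}
whenever $x\in\Om$, $d(x,K)\le\theta R$, $R\le c_\theta\sigma(x)$, and $h$ is a null solution in $B(x,R)$. By (\ref{eq_moser}), $(\sigma,0)$ is always a decay pair.

\begin{lem}\label{lem_decay}
$(d_Y,1)$ and $(d_Z^\beta,\frac25)$ are decay pairs.
\end{lem}
\begin{proof}
Let $(\sigma,\lambda)$ be one of these pairs and fix $\theta$. Take $x_j,R_j,h_j$ as in (\ref{eq_decay}), with $R_j=o(\sigma(x_j))$ and $\fint_{B(x_j,R_j)}h_j^2=1$. It suffices to show that, along a subsequence, $\lim|h_j(x_j)|\lesssim\theta^\lambda$. All the constants below are independent of $\theta$ and of the sequences.

Let $a_j\in K$ be closest to $x_j$, so that $R_j=o(\sigma(a_j))$. Rescale by $x\mapsto(x-a_j)/R_j$, write $K_j,A_j,h_j$ for the rescaled objects, and extract subsequences freely. Then $K_j$ tends to a blow-up $K_\infty$, and the image of $x_j$ tends to a point $\xi$ with $|\xi|\le\theta$. By (\ref{eq_moser}), $|h_j|\lesssim1$ on $B(0,\frac12)$.

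\emph{Compactness.} For $j$ large, Proposition \ref{pro_thick}(b) applies to $K_j\cap\Bb(a,r)$ for all $a\in K_j\cap B(0,\frac13)$ and $r\le1$. If $\varphi\in C_0^\infty(B(a,2r))$ is at least $1$ on this set, integration along the fibers of the projection gives $\|\nabla\varphi\|_1\ge cr^{n-1}$, hence $\|\nabla\varphi\|_2^2\gtrsim r^{n-2}$. This is the capacity density condition at $a$. Maz'ya's boundary estimate (see \cite{GZ} or \cite[Chapter 6]{HKM}) then gives $|h_j(x)|\lesssim|x-a|^\nu$ on $B(0,\frac12)$, for a fixed $\nu>0$. Together with the interior De Giorgi--Nash estimate, this shows that the $h_j$ are equicontinuous on $B:=B(0,\frac14)$. So they converge uniformly on $B$ to a function $h$ vanishing on $K_\infty$.

\emph{The limit equation.} We may assume $\xi\notin K_\infty$. Let $O$ be the component of $\xi$ in $B\setminus K_\infty$. The mean oscillation of $A_j$ tends to $0$ on every ball relatively compact in $O$. As $O$ is connected, $A_j$ tends in $L^2_{loc}(O)$ to a constant matrix $A_0$, with the same bounds as $A$. By Caccioppoli's inequality $h_j\to h$ weakly in $W^{1,2}_{loc}(O)$, so that $\dv(A_0\nabla h)=0$ in $O$. The function $v:=|h|\mathbf 1_O$ is continuous on $B$, and it becomes subharmonic after a linear change of variables $P$ with $|P|,|P^{-1}|\lesssim1$. We work in the new variables. Thus $v$ is subharmonic in a fixed ball about $0$, $0\le v\lesssim1$, $v=0$ on $K_\infty$, and $|\xi|\lesssim\theta$. We must prove $v(\xi)\lesssim\theta^\lambda$, and we may assume $\theta$ small.

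If $\sigma=d_Y$, then $v$ vanishes on a hyperplane through $0$. Comparison with a harmonic function on a half-ball gives $v(\xi)\lesssim\theta$.

If $\sigma=d_Z^\beta$, then by Proposition \ref{pro_thick}(c) we have $K_\infty=\R^{n-2}\times K'$ in orthonormal coordinates $(y,z)$, and the complement of $E=\{|z|:z\in K'\}$ has bounded measure for $dt/t$. Write $\xi=(y_0,z_0)$ and $r:=\theta^{1/5}$. Let $\varpi$ be the harmonic measure of the circle $\{|z|=r\}$ in the plane open set $Q:=\{|z|<r\}\setminus K'$. The Beurling--Tsuji estimate \cite[Theorem III.67 and its corollary]{Ts} states that
$$\varpi(z_0)\le C\exp\Big(-\frac12\int_{E\cap[2|z_0|,r/2]}\frac{dt}t\Big),$$
with $C$ absolute. Hence $\varpi(z_0)\lesssim(\theta/r)^{1/2}$. For a small fixed $c_1$, the function
$$\varpi(z)+|y-y_0|^2+n(r^2-|z|^2)$$
is nonnegative and superharmonic on $\{|y-y_0|<c_1\}\times Q$. Its lower limit is at least $c_1^2$ at each boundary point which is not in $K_\infty$. By the maximum principle, $v(\xi)\lesssim(\theta/r)^{1/2}+r^2=2\theta^{2/5}$.
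\end{proof}

\subsection{Weighted estimates near strata.}
The next lemma lets us replace the weight $d_S$ by a larger one.

\begin{lem}\label{lem_transfer}
Let $(\sigma,\lambda)$ be a decay pair, and let $S\subset X$ be compact and definable, with $\dim S\le n-m$. If $p>2$, $\kappa\ge0$, and $0<\gamma<\lambda p+m$, then
$$\int_\Om\frac{|u|^p}{d_S^\gamma\,\sigma^\kappa}\lesssim\int_\Om\frac{|u|^p}{(d_S+\sigma)^\gamma\sigma^\kappa}+\int_\Om\frac{G^p\,(d_S^{p-\gamma}+\sigma^{p-\gamma})}{\sigma^\kappa}.$$
\end{lem}
\begin{proof}
Denote the right-hand side by $J$, and assume it finite. For $\ep\in(0,1)$, let $\rho:=\max(d_S,\ep\sigma)$. Then $I:=\int_\Om|u|^p\rho^{-\gamma}\sigma^{-\kappa}$ is finite. The constants below do not depend on $\ep$, and only those with a subscript $\theta$ depend on $\theta$.

Fix $\theta$ and set $R:=\rho/\theta$ and $\Om':=\{x\in\Om:R(x)\le c_\theta\sigma(x)\}$. Decreasing $c_\theta$, we may assume that $c_\theta<1$, and that $|\sigma-\sigma(x)|\le\sigma(x)/2$ on $B(x,R(x))$ for $x\in\Om'$. On $\Om\setminus\Om'$ we have $d_S+\sigma\le C_\theta\rho$, so this set contributes at most $C_\theta J$ to $I$.

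On $\Om'$ we have $d(\cdot,K)\le d_S\le\rho=\theta R\le\sigma$. By Lemma \ref{lem_comp} and (\ref{eq_decay}), for almost every $x\in\Om'$,
$$|u(x)|^p\le C\theta^{\lambda p}\fint_{B(x,R(x))}|u|^p+C_\theta\,\rho(x)^pG(x)^p.$$
Multiply by $\rho^{-\gamma}\sigma^{-\kappa}$ and integrate. Fubini's theorem gives
$$I\le C\theta^{\lambda p}\int_\Om\frac{|u(y)|^p}{\sigma(y)^\kappa}\,\Phi(y)\,dy+C_\theta J,\qquad\Phi(y):=\int_{\{x\in\Om':\,|x-y|<R(x)\}}\frac{dx}{R(x)^n\rho(x)^\gamma}.$$
Since $\rho$ is Lipschitz, the points $x$ of the last integral satisfy $\rho(y)\le CR(x)$. Those with $s\le R(x)<2s$ lie in $B(y,2s)\cap\{d(\cdot,S)\le2\theta s\}$, whose measure is at most $C\theta^ms^n$ by (\ref{eq_tube}). Summing over the dyadic numbers $s\gtrsim\rho(y)$, we find $\Phi(y)\le C\theta^{m-\gamma}\rho(y)^{-\gamma}$. Therefore
$$I\le C\theta^{\lambda p+m-\gamma}I+C_\theta J.$$
Choose $\theta$ so small that the first term is at most $I/2$, and let $\ep\to0$.
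\end{proof}

\begin{pro}\label{pro_weighted}
Let $0<\gamma<2<p$ and $\tau:=(\beta-1)(p-\gamma)$. If $p+\tau<3$, then
$$\int_\Om\Big(|\nabla u|^p+\frac{|u|^p}{d_X^p}\Big)\lesssim\int_\Om|F|^pd_Z^{-\tau}.$$
\end{pro}
\begin{proof}
Set $\Gamma:=\int_\Om G^pd_Z^{-\tau}$, and recall that $d_X\le d_Y\le d_Z\le1$. We apply Lemma \ref{lem_transfer} four times. With $S=X$, $m=1$, and the pair $(d_Y,1)$, we get
$$\int|u|^pd_X^{-p}\lesssim\int|u|^pd_Y^{-p}+\Gamma.$$
With $S=Y$, $m=2$, and the pair $(d_Z^\beta,\frac25)$, since $p<\frac25p+2$, we get
$$\int|u|^pd_Y^{-p}\lesssim\int|u|^p(d_Y+d_Z^\beta)^{-p}+\Gamma\le\int|u|^pd_Y^{-\gamma}d_Z^{-\beta(p-\gamma)}+\Gamma.$$
With $S=Y$, the pair $(d_Z,0)$, and $\kappa=\beta(p-\gamma)$, since $\gamma<2$ and $\gamma+\kappa=p+\tau$, we get
$$\int|u|^pd_Y^{-\gamma}d_Z^{-\beta(p-\gamma)}\lesssim\int|u|^pd_Z^{-p-\tau}+\Gamma.$$
With $S=Z$, $m=3$, and the pair $(1,0)$, since $p+\tau<3$ and $|u|\lesssim G$, we get
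$$\int|u|^pd_Z^{-p-\tau}\lesssim\int|u|^p+\Gamma\lesssim\Gamma.$$
Hence $\int|u|^pd_X^{-p}\lesssim\Gamma$. As $\tau<3$, (\ref{eq_tube}) gives
\begin{equation}\label{eq_aikawa}
\int_{B(x,r)}d_Z^{-\tau}\lesssim r^{n-\tau},\qquad x\in\R^n,\ r\le1,
\end{equation}
and consequently $M(d_Z^{-\tau})\lesssim d_Z^{-\tau}$. The Fefferman--Stein inequality $\int(Mg)^{p/2}w\lesssim\int|g|^{p/2}Mw$ \cite{FS} then yields $\Gamma\lesssim\int|F|^pd_Z^{-\tau}$.

Finally, for a ball $B$ of radius $r$ with $4B\subset\Om$, the interior estimate for VMO coefficients \cite{DF,Kr} reads
$$\|\nabla u\|_{L^p(B)}\lesssim r^{-1}\|u\|_{L^p(2B)}+\|F\|_{L^p(2B)}.$$
Summing $p$-th powers over a Whitney covering completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main2}(2).}
By section \ref{sect_sub} we may assume $\Om=\Om^*$. For $\tau=(\beta-1)(p-2)$, the condition $p<p_\beta$ amounts to
$$p+\tau<3\qquad\text{and}\qquad p(n-2)/2<n-\tau.$$
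These inequalities persist for $\tau=(\beta-1)(p-\gamma)$ if $\gamma<2$ is close to $2$.

Let $f:=Lu\in L^2(\Om)$. The gradient $F$ of its Newtonian potential satisfies $\dv F=f$ and $|F|\lesssim I_1|f|$, where $I_1$ is the convolution with $|x|^{1-n}$. Adams' trace theorem \cite[Theorem 7.2.2]{AH} states that, for $n\ge3$ and $p>2$, $I_1$ is bounded from $L^2$ to $L^p(\mu)$ if $\mu(B(x,r))\lesssim r^{p(n-2)/2}$ for all balls. By (\ref{eq_aikawa}), this applies to the finite measure $\mu=\mathbf 1_\Om d_Z^{-\tau}dx$. If $n=2$, then $Z=\emptyset$ and the same bound follows from Young's inequality. Proposition \ref{pro_weighted} now gives (\ref{eq_goal}).\qed

\subsection{Proof of Theorem \ref{main3}.}
(i)$\Rightarrow$(ii). By duality we may assume $2<p<3$, and then $L$ is injective. By (i), $\beta=1$ is a horn exponent of $\Om$. For $F\in L^p$, Proposition \ref{pro_weighted} with $\tau=0$ shows that the solution $u\in W_0^{1,2}(\Om)$ of $Lu=\dv F$ has $\nabla u$ and $u/d_X$ in $L^p$. Cutting off near $X$, we see that $u\in W^{1,p}_0(\Om)$. So $L$ is onto.

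(ii)$\Rightarrow$(iii). This is Meyers' argument \cite{Me}. Let $\Pi$ be the orthogonal projection of $L^2(\Om)^n$ onto $\nabla W^{1,2}_0(\Om)$. By (ii) for $\Delta$, it maps $L^p$ boundedly into $\nabla W_0^{1,p}(\Om)$ for $2\le p<3$. By interpolation, its norm tends to $1$ as $p\to2$. Choose $\ep>0$ with $\|\mathrm{Id}-\ep A\|_\infty<1$. The equation $Lu=\dv F$ reads $\nabla u=\Pi((\mathrm{Id}-\ep A)\nabla u+\ep F)$, and the contraction principle solves it in $L^p$ for $p\ge2$ close to $2$. Duality handles $p<2$.

(iii)$\Rightarrow$(iv) is obvious.

(iv)$\Rightarrow$(i). By duality we may assume $p>2$. Then, for $F\in L^p$, the solution $u\in W^{1,2}_0(\Om)$ of $\Delta u=\dv F$ belongs to $W^{1,p}_0(\Om)$ and satisfies $\|\nabla u\|_p\le C\|F\|_p$. Suppose that the blow-up along $(x_j,r_j)$ is a subspace $T$ of dimension $n-2$.

If $n=2$, then $K$ has an isolated point. Otherwise its finitely many components would have positive diameter, and every blow-up would meet the unit circle. The solution of $\Delta u=-1$ is smooth and positive across this point, whereas the elements of $W^{1,p}_0(\Om)$ tend to $0$ there. This is a contradiction.

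Let $n\ge3$. The above estimate holds on $\Om_j:=\R^n\setminus K_j$ with the same constant. Take $\varphi\in C^\infty_0(\R^n)$ equal to $1$ on $B(0,2)$, and let $u_j\in W^{1,p}_0(\Om_j)$ solve $\Delta u_j=\Delta\varphi$, so that $\|\nabla u_j\|_p\lesssim1$. The function $u_j$ minimizes $\|\nabla(w-\varphi)\|_{L^2(\R^n)}$ over $w\in W_0^{1,2}(\Om_j)$. The space $C_0^\infty(\R^n\setminus T)$ is dense in $W^{1,2}(\R^n)$, and each of its elements is supported in $\Om_j$ for $j$ large. Hence $\nabla u_j\to\nabla\varphi$ in $L^2$, and $u_j\to\varphi$ in measure by Sobolev's inequality.

Use coordinates $(y,z)\in T\times T^\perp$ and fix $t\in(0,1)$. Let $E_j$ be the set of those $y$, $|y|<1$, for which the disc $\{y\}\times\{|z|<t\}$ meets $K_j$. Morrey's inequality on these discs gives
$$\int_{E_j\times\{|z|<t\}}|w|^p\lesssim t^p\|\nabla w\|_p^p$$
for $w\in C_0^\infty(\Om_j)$, and so for $w=u_j$. By Lemma \ref{lem_dense}, the measure of $\{|y|<1\}\setminus E_j$ tends to $0$. Letting $j\to\infty$, we obtain $t^2\lesssim t^p$, which is false for small $t$.\qed

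\section{Equisingularity of blow-ups along Lipschitz strata}\label{sect_equi}

\subsection{Lipschitz vector fields.}
By \cite[Theorem 1.4]{Pa}, $X$ has a Lipschitz stratification
$$X=X^{n-1}\supset X^{n-2}\supset\dots\supset X^{-1}=\emptyset.$$
The sets $X^k$ are compact and definable, and $X^k\setminus X^{k-1}$ is a smooth $k$-dimensional manifold or is empty. Such a stratification has the following extension property \cite[Section 1]{Pa}. Let $X^{k-1}\subset W\subset X^k$. Every $l$-Lipschitz vector field on $W$ which is tangent to the strata and bounded by $b$ has a $C(l+b)$-Lipschitz extension to $X$ tangent to the strata.

Let $y\in X^k\setminus X^{k-1}$ and $v\in T_yX^k$. Apply this to the field equal to $0$ on $X^{k-1}$ and to $v$ at $y$, and extend the result to $\R^n$. We get a vector field $\xi$ such that
\begin{equation}\label{eq_field}
\xi(y)=v,\qquad\operatorname{Lip}\xi\lesssim|v|/d_{X^{k-1}}(y).
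\end{equation}
As $\xi$ is Lipschitz and tangent to the strata of the closed set $X$, its flow preserves $X$. It therefore preserves each component of $\R^n\setminus X$, and hence $K$.

\subsection{Structure of blow-ups.}

\begin{lem}\label{lem_cyl}
Let $K_\infty$ be the blow-up along $(x_j,r_j)$, and let $0\le k\le n-1$.
\begin{enumerate}[(i)]
\item If $y_j\in X^k$, $|y_j-x_j|=O(r_j)$, $r_j=o(d_{X^{k-1}}(y_j))$, and $T_{y_j}X^k\to T$, then $K_\infty+T=K_\infty$.
\item If $r_j=o(d_{X^{k-1}}(x_j))$, then $K_\infty+T=K_\infty$ for some $k$-dimensional subspace $T$.
\item There is $N$, depending only on $\Om$, such that for each $R$, among any $N+1$ points of $K_\infty\cap B(0,R)$, two lie in a connected subset of $K_\infty\cap\Bb(0,R)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Given $v\in T$, take $v_j\in T_{y_j}X^k$ tending to $v$, and let $\xi_j$ be as in (\ref{eq_field}). The fields $z\mapsto\xi_j(x_j+r_jz)$ have Lipschitz constants tending to $0$, and they converge locally uniformly to the constant $v$. Their flows preserve $K_j$, so $K_\infty+v\subset K_\infty$.

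(ii) We may assume that each ratio $d_{X^l}(x_j)/r_j$ has a limit in $[0,\infty]$. If all the limits are infinite, then $K_\infty=\R^n$. Otherwise, the least $l$ giving a finite limit is at least $k$. Apply (i), along a subsequence, to points $y_j\in X^l$ closest to $x_j$.

(iii) Let $N$ bound the number of components of all the sets $K\cap\Bb(x,r)$. Approximate the given points by points of $K_j\cap\Bb(0,R)$. Along a subsequence, the same two of them lie in one component. A Hausdorff limit of these components is connected.
\end{proof}

\subsection{Proof of Theorem \ref{main2}(1).}
We may assume $\Om=\Om^*$. Let $Y:=X^{n-2}$ and $S:=Y\setminus X^{n-3}$. For $y\in S$, let $\omega(y)$ be the supremum of those $t\in[0,1]$ such that $K\cap(y+(T_yS)^\perp)$ meets all the spheres centered at $y$ of radius less than $t$. This function is definable. If $\omega(y)=0$, then $y$ is isolated in this section, because a definable subset of $\R$ is a finite union of points and intervals.

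We claim that $\{\omega=0\}$ has empty interior in $S$. Otherwise, on an open subset of $S$, the distance (truncated at $1$) from $y$ to the rest of the section is a positive definable function. It is continuous and bounded away from $0$ on a smaller open set. By the tubular neighborhood theorem, $K$ coincides with $S$ near a point of that set. This is impossible, since $K$ has local dimension at least $n-1$.

There is thus a compact definable set $Z$, with $X^{n-3}\subset Z\subset Y$ and $\dim Z\le n-3$, such that $\omega$ is positive and continuous on $Y\setminus Z$. By (\ref{eq_loj}), $d_Z^\beta\lesssim\omega$ on this set, for some $\beta\ge1$.

Consider a blow-up with $r_j=o(d_Z(x_j)^\beta)$. If $d_Y(x_j)/r_j$ is unbounded, it contains a hyperplane, by Lemma \ref{lem_cyl}(ii). Otherwise, take $y_j\in Y\setminus Z$ such that, along a subsequence, $(y_j-x_j)/r_j\to a$ and $T_{y_j}S\to T$. Then $K_\infty+T=K_\infty$, by Lemma \ref{lem_cyl}(i). Since $r_j=o(\omega(y_j))$, the set $K_\infty$ contains $a$ and $a+e$ for a unit vector $e\perp T$. In neither case is it critical.\qed

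\section{Proof of Propositions \ref{pro_sectors} and \ref{pro_thick}}\label{sect_pf_key}

\begin{proof}[Proof of Proposition \ref{pro_sectors}]
We may discard definable subsets of $Y$ of dimension less than $k$. The set $Y'$ will be the closure of the union of the discarded sets and of the sets $\overline S\setminus S$.

Split the $k$-dimensional $C^1$ locus of $Y$ according to the coordinate $k$-plane onto which the tangent space projects with the largest jacobian. A $C^1$ cell decomposition of each piece, in the corresponding order of the coordinates, writes it, up to a set of smaller dimension, as a finite union of graphs of maps $\zeta:U\to\R^{n-k}$ with bounded derivative.

If $k=n-1$, take a cell decomposition of $U\times(-1,1)$, in the variables $(y,z)$, compatible with $\{z=0\}$ and with the preimages of $\Om$ and $D$. Replace $U$ by each of its open cells. Each of the two bands adjacent to $\{z=0\}$ lies in $\Om$ or misses it, which gives (a).

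If $k=n-2$, take a $C^1$ cell decomposition of $U\times(0,1)\times[0,2\pi]$ compatible with the preimages of $\Om$ and $D$ under the definable map $(y,t,\phi)\mapsto(y,\zeta(y)+te^{i\phi})$. Replace $U$ by each of its open cells, and let $W=\{0<t<\omega(y)\}$ be the lowest band above it. The cells above $W$ are graphs $0=\phi_0<\dots<\phi_l=2\pi$ and the bands between them. Order them cyclically, identifying $\phi_0$ with $\phi_l$. As $\Om$ is open, the maximal runs of consecutive cells lying in $\Om$ are the whole punctured tube, or sets $\{\phi_-<\phi<\phi_+\}$ whose sides lie in $X$. Each side is a cell, so it lies in $D$ or misses it.

It remains to get the bounds in (b). Take a cell decomposition of $W$ compatible with the sets
$$\{t|\pa_t\phi_\pm|>1\},\qquad\{t|\pa_{y_i}\phi_\pm|>1\},\qquad\{\pa_tg<0\},$$
and replace again $U$ by each open cell and $W$ by the lowest band above it. This band contains a product $B\times(0,t_0)$, with $B$ a ball. It cannot lie in a set of the first two kinds, for integration in $t$ or in $y_i$ would contradict the boundedness of $\phi_\pm$ as $t\to0$. It cannot lie in the third one, since $g>0$ and $g\to0$ as $t\to0$. So it misses all these sets.
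\end{proof}

\begin{proof}[Proof of Proposition \ref{pro_thick}]
Enlarge the set $Z$ of Definition \ref{dfn_horn} by adding $X^{n-3}$, and let $Y:=Z\cup X^{n-2}$. Lemma \ref{lem_cyl}(ii) gives (a) and the first assertion of (c).

Suppose that (b) fails for every $c$. Then there is a blow-up, with $r_j=o(d_Y(x_j))$ or $r_j=o(d_Z(x_j)^\beta)$, such that the projections of $K_j\cap\Bb(0,1)$ onto any hyperplane have measure tending to $0$. By Lemma \ref{lem_dense}, no projection of $K_\infty\cap B(0,\frac34)$ onto a hyperplane contains a ball. By (a), this excludes the first case. In the second one, write $K_\infty=T+K'$, with $0\in K'\subset T^\perp$.

If $0$ were isolated in $K'$, the blow-up along $(x_j,\ep_jr_j)$ would be $T$ for $\ep_j\to0$ slowly enough, against Definition \ref{dfn_horn}. So $K'\cap B(0,\frac12)$ is infinite. By Lemma \ref{lem_cyl}(iii) and projection onto $T^\perp$, the set $K'\cap\Bb(0,\frac12)$ has a connected subset $Q$ containing two distinct points $a,a'$. The projection of $(T\cap B(0,\frac14))+Q$ onto $T\oplus\R(a-a')$ contains a ball. This contradiction proves (b).

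We finish with (c). Given $s>0$, (b) applies to $K_j\cap\Bb(0,s)$ for $j$ large. The projection of $\{z\in\Bb(0,s):d(z,T)\le c's\}$ onto a hyperplane has measure at most $Cc's^{n-1}$. So, for a fixed small $c'$, the set $K_j\cap\Bb(0,s)$ has a point at distance at least $c's$ from $T$, and the same holds for $K_\infty$. Hence $E$ meets $[c's/|P^{-1}|,\,|P|s]$ for every $s>0$. By Lemma \ref{lem_cyl}(iii), $E$ has at most $N$ components. Therefore $(0,\infty)\setminus E$ consists of at most $N$ intervals, each of measure at most $\log(|P||P^{-1}|/c')$ for $dt/t$. Decreasing $c$ gives (c).
\end{proof}

\section{Sharpness of the exponents}\label{sect_sharp}

\subsection{Proof of Theorem \ref{main2}(3).}
Let $b:=2\beta-1>1$, let $t(x):=|x|-x_3$ for $x\in\R^3$, and set
$$O:=\{x\in\R^3:t(x)>|x|^b\},\qquad\Om:=O\times\{y\in\R^{n-3}:|y|<1\}.$$
If $\phi$ is the angle between $x$ and the positive $x_3$-axis, then $O=\{x\ne0:|x|^{b-1}<1-\cos\phi\}$. It is a bounded semialgebraic domain, smooth away from $0$.

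Near $0$, its complement is $\{\phi\le\phi_0(|x|)\}$, where $\phi_0$ is increasing and $\phi_0(r)\approx r^{\beta-1}$. With each of its points $x$, it contains the truncated cone $\{z:|z|\ge|x|,\ \phi(z)\le\phi_0(|x|)\}$, whose width is $\approx|x|^\beta$. So, with $Z:=\{0\}\times\{|y|\le1\}$, every blow-up of $\R^n\setminus\Om$ with $r_j=o(d_Z^\beta)$ has interior points. Thus $\beta$ is a horn exponent of $\Om=\Om^*$.

On the sphere $\{|x|=r\}$, with $r$ small, the band $\{r^b<t<2r^b\}$ has width $\approx r^\beta$ and lies at distance $\approx r^\beta$ from the axis. If a function $w$ vanishes on one edge of this band and is at least $\mu$ on the other one, H\"older's inequality along the meridians gives
\begin{equation}\label{eq_band}
\int_{O\cap\{|x|=r\}}|\nabla w|^p\gtrsim\mu^pr^{\beta(2-p)}.
\end{equation}
From $|\nabla t|^2=2t/|x|$ and $\Delta t=2/|x|$, we obtain
$$\Delta\log t=0,\qquad\Delta t^a=2a^2t^{a-1}/|x|.$$

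\emph{First case: $p>2+1/\beta$.} For $a\in(0,1)$, the function $w:=t^a-|x|^{ab}$ is continuous on $\overline O$ and vanishes on the boundary. Since $t\le2|x|$ and $b>1$,
$$\Delta w\ge2^aa^2|x|^{a-2}-ab(ab+1)|x|^{ab-2}\ge-C_a\quad\text{on }O.$$
Let $u_0\in W^{1,2}_0(O)$ solve $\Delta u_0=-1$. As $u_0\ge0$, the maximum principle gives $w\le C_au_0$. So (\ref{eq_band}) applies to $u_0$ with $\mu\approx r^{ab}$, and
$$\int_O|\nabla u_0|^p\gtrsim\int_0^{r_0}r^{abp+\beta(2-p)}dr=\infty$$
if $a$ is small. For a nonzero smooth function $\chi$ compactly supported in $\{|y|<1\}$, the function $u_0(x)\chi(y)\in W^{1,2}_0(\Om)$ has its Laplacian in $L^2$ but is not in $W^{1,p}(\Om)$.

\emph{Second case: $p>2+4/(2\beta+n-4)$.} The function $v:=\log(t/|x|^b)$ vanishes on the boundary of $O$ away from $0$, and it satisfies
$$0\le v\le\log(2|x|^{1-b}),\qquad x\cdot\nabla v=1-b,\qquad\Delta v=-b/|x|^2.$$
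Let $u_r:=\chi(|x|/r,y/r)\,v(x)$, where $\chi\in C_0^\infty((1,2)\times\{|y|<1\})$ equals $1$ on some open set. Then $u_r\in W^{1,2}_0(\Om)$ and $|\Delta u_r|\lesssim r^{-2}\log\frac1r$. Using (\ref{eq_band}) with $\mu=\log2$, we get
$$\|\Delta u_r\|_2\lesssim r^{n/2-2}\log\tfrac1r,\qquad\|\nabla u_r\|_p^p\gtrsim r^{n-2+\beta(2-p)}.$$
Our assumption on $p$ means that $n-2+\beta(2-p)<p(n/2-2)$. So (\ref{eq_goal}) fails as $r\to0$.\qed

\subsection{The exponent $3$ in Example \ref{exa_horn}.}
Fix a nonzero $\chi\in C_0^\infty(1,2)$, and $\psi\in C_0^\infty(\{x'\in\R^3:|x'|<\frac12\})$ equal to $1$ near $0$. Given $\ep>0$, a logarithmic cut-off provides $\eta\in C_0^\infty(\R^3)$, equal to $1$ on $B(0,8)$, with $\|\nabla\eta\|_3\le\ep$. For small $s$, the function
$$u_s:=\chi(x_4/s)\,\eta(x'/s^2)-\chi(x_4/s)\,\frac{x_4^2\,\psi(x')}{|x'|}$$
belongs to $W^{1,3}_0(\Om_4)$. Integrating over $\{4s^2<|x'|<8s^2\}$ gives $\|\nabla u_s\|_3\ge cs^{1/3}$. The gradient of the first term has $L^3$ norm at most $C\ep s^{1/3}+o(s^{1/3})$. Here $c$ and $C$ do not depend on $\ep$.

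The Laplacian of the second term is $O(1/|x'|)$ and is supported in $\{s<x_4<2s\}$, so its $L^2$ norm is $O(s^{1/2})$. Since $L^2(\Om_4)\subset W^{-1,3}(\Om_4)$, we conclude that
$$\limsup_{s\to0}\frac{\|\Delta u_s\|_{W^{-1,3}(\Om_4)}}{\|\nabla u_s\|_3}\lesssim\ep.$$
Hence $\Delta$ is not an isomorphism for $p=3$, nor, by duality, for $p=\frac32$.

\end{document}
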